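\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\bar}{\overline}
\newcommand{\Div}{{\rm Div}\,}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Conjugate conductivity equations with an arbitrary exponent: integral representations and inversion of the global relation}
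\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the conductivity $\sigma(x,y)=x^{\alpha}$ in a disk of the right half-plane, Chaabi, Rigat and Wielonsky obtained spectral representations of the solutions when $\alpha$ is an integer, and recovered the Neumann data from the global relation when $\alpha$ is even. We extend the representations to every complex $\alpha$ and every Lipschitz domain. For every rectifiable Jordan curve, we find exactly the values of $\alpha$ for which the global relation determines the missing data. We also compute the defect of this relation in multiply connected domains. In the disk, we invert the global relation by an explicit transform of Abel type, as conjectured by these authors. The kernel of the transform is a series, which reduces to a finite sum if and only if $\alpha$ is an even integer.
\end{abstract}

\noindent{\bf MSC:} 35J25, 35C15, 35J15, 45E10

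\section{Introduction and main results}
This paper deals with the Dirichlet and Neumann problems for the conjugate conductivity equations
$$\Div(\sigma\nabla u)=0,\qquad \Div(\sigma^{-1}\nabla u^{*})=0,\qquad \sigma(x,y)=x^{\alpha},$$
in a bounded domain $\Omega$ whose closure lies in the half-plane $\H=\{z=x+iy,~x>0\}$. The exponent $\alpha$ is any complex number, and functions are complex-valued. Both equations then belong to the family
\begin{equation}\label{GASPT}
\Delta u+\frac{\alpha}{x}\partial_{x}u=0,\qquad\alpha\in\C,
\end{equation}
of Weinstein's generalized axially symmetric potential theory \cite{Wein}. The value $\alpha=1$ gives the axisymmetric Laplace equation. The value $\alpha=-1$ gives the homogeneous Grad--Shafranov equation, which in a tokamak is posed in a doubly connected domain. We shall use the classical symmetry
\begin{equation}\label{sym}
u\text{ solves (\ref{GASPT})}\iff x^{\alpha-1}u\text{ solves (\ref{GASPT}) with $2-\alpha$ in place of $\alpha$}.
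\end{equation}

Throughout, $\N=\{0,1,\ldots\}$, $\N^{*}=\N\setminus\{0\}$, and
$$\beta=\alpha/2,\qquad q(z,k)=(z-k)(\bar z+k)=x^{2}-(k-iy)^{2}.$$
Note that $q>0$ for $k\in i\R$. Let $\CC$ be the positively oriented boundary of $\Omega$, and let $u_{t}$, $u_{n}$ be the tangential and outer normal derivatives. Following the unified transform method of Fokas \cite{F}, Chaabi, Rigat and Wielonsky \cite{CRW} derived a Lax pair for (\ref{GASPT}). Up to a constant factor, its closed differential form is given on $\CC$ by
$$W(z,k)=q(z,k)^{\beta-1}\big((k-iy)u_{t}+ixu_{n}\big)ds.$$
The boundary values of a solution therefore satisfy the global relation
\begin{equation}\label{GR}
\int_{\CC}W(z,k)=0,\qquad k\in i\R,
\end{equation}
which extends by analyticity to the values of $k$ considered in \cite{CRW}.

The results of \cite{CRW} concern the disk $\DD_{a}=D(a,1)$, $a>1$, with boundary $\CC_{a}$. For $\alpha\in\Z$, the solution is written there as an integral in $k$, by means of Riemann--Hilbert problems that depend on the parity of $\alpha$, and an adaptation to smooth Jordan domains is indicated. For $\alpha\in-2\N$, the function $u_{n}\in L^{2}(\CC_{a})$ is recovered from (\ref{GR}) by solving differential equations, and the case $\alpha\in2\N^{*}$ is reduced to this one by (\ref{sym}). The authors recall the conjecture that some global relation always determines the missing data. They also conjecture that $u_{n}$ can be reconstructed by an integral transform of Abel type.

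Let us mention other related work. Lenells and Fokas \cite{LF} treated $\alpha=1$ in the exterior of a segment. Fundamental solutions and bases of Legendre functions for complex $\alpha$ are given in \cite{CR}. In domains symmetric about the axis, solutions can be represented by means of an analytic density, see \cite{GP} and its references. Rigorous studies of global relations for constant coefficient equations include \cite{A} for convex polygons and \cite{HLLL} for analytic functions in Lipschitz domains. Our approach replaces the Riemann--Hilbert problems by function theory on the hyperbolic plane. The tools, recalled in Section \ref{Lax}, come from Helgason \cite{H} and from Bruggeman, Lewis and Zagier \cite{BLZ}.

We begin with the representations. By (\ref{sym}), it is enough to consider $\Re\alpha<2$ in order to cover all $\alpha\in\C$. A \emph{symmetric path to} $z\in\H$ is a simple polygonal arc $\ell$ from $-\bar z$ to $z$, symmetric about $i\R$, which meets $i\R$ at a single point $k_{0}$. For $z'\in\H\setminus\ell$ and for $z'=z$, powers of $q(z',k)$ are defined by continuity along $\ell$, starting from the principal value at $k_{0}$. We also set
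$$\widehat W=W-d\big((k-iy)q^{\beta-1}u\big).$$
On a Lipschitz boundary, integrals of elements of $H^{-1/2}(\CC)$ are duality pairings.

\begin{theorem}\label{rep-gen}
Let $\Re\alpha<2$, let $\Omega$ be a Lipschitz domain, not necessarily simply connected, and let $u\in H^{1}(\Omega)$ solve (\ref{GASPT}). Let $\chi_{1},\chi_{2}$ be Lipschitz functions on $\CC$ with $\chi_{1}+\chi_{2}=1$, each vanishing on some arc of the outer boundary curve. Then
\begin{equation}\label{rep1}
u(z)=\frac{1}{2i\pi}\sum_{j=1}^{2}\int_{\ell_{j}}q(z,k)^{-\beta}J_{j}(k)dk,\qquad
J_{j}(k)=\int_{\CC}\chi_{j}(z')\widehat W(z',k),
\end{equation}
for $z\in\Omega$, where $\ell_{j}$ is any symmetric path to $z$ that avoids $\supp\chi_{j}$.
\end{theorem}

If the data are smooth near one boundary point, a single spectral function suffices.

\begin{theorem}\label{rep-one}
Let $\alpha,\Omega,u$ be as above, with $\Omega$ simply connected. Assume that $\CC$, $u_{t}$ and $u_{n}$ are smooth near a point $z_{0}\in\CC$, and set $M=\max(0,\lfloor-\Re\beta\rfloor)$. Let $\ell$ be a symmetric path to $z\in\Omega$ that meets $\CC$ only at $z_{0}$, transversally. Then
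\begin{equation}\label{rep2}
u(z)=u(z_{0})+u_{0}(z)+\frac{1}{2i\pi}\int_{(-\bar z,-\bar z_{0})\cup(z_{0},z)}q(z,k)^{-\beta}J(k)dk,\qquad J(k)=\int_{\CC}W(z',k),
\end{equation}
where the integration is along $\ell$ and $W$ is formed with the data of $u-u_{0}$. Here $u_{0}$ is the explicit solution (\ref{u0}), which depends only on the tangential derivatives of $u_{t}$ and $u_{n}$ at $z_{0}$ of order less than $M$. In particular, $u_{0}=0$ when $-2<\Re\alpha<2$.
\end{theorem}

\begin{remark}
For real $\alpha$ and $u$, one has $J(-\bar k)=-\bar{J(k)}$, and the last term of the formula for $u(z)$ equals
$$\frac1\pi\Im\int_{(z_{0},z)}q(z,k)^{-\beta}J(k)dk.$$
Take $\Omega=\DD_{a}$, $\alpha=-2m$, and $z_{0}$ on the right of $z$ with the same ordinate. After collecting the contributions of $u_{0}$ into one local term, we obtain the formula of \cite[Theorem 1.1]{CRW}. For odd $\alpha$, (\ref{rep2}) takes the place of the two-sheeted formula of \cite[Theorem 1.3]{CRW}.
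\end{remark}

We turn to the global relation. Let $\Sigma$ be the set of $\alpha$ for which (\ref{GASPT}) has a nonzero solution in $H^{1}_{0}(\Omega)$. By (\ref{Liou}) below,
$$\Sigma=\{1\pm i\sqrt{4\mu_{j}-1},~j\geq1\},$$
where the $\mu_{j}>1/4$ are the Dirichlet eigenvalues of $-x^{2}\Delta$ in $\Omega$. Thus $\Sigma$ is discrete, contains no real number, and satisfies $\Sigma=2-\Sigma$.

\begin{theorem}\label{unique}
Let $\CC$ be a rectifiable Jordan curve and $\alpha\in\C$. Consider (\ref{GR}) as a relation between two arbitrary functions $u_{t},u_{n}\in L^{1}(\CC)$.

{\rm (i)} It determines $u_{n}$ from $u_{t}$ if and only if $\alpha\notin2\N^{*}\cup\Sigma$.

{\rm (ii)} It determines $u_{t}$ from $u_{n}$ if and only if $\alpha\notin2\N^{*}\cup(-\Sigma)$.
\end{theorem}

\begin{remark}
For $\alpha\in2\N^{*}$, assertion (i) applies to the function $x^{\alpha-1}u$ and the coefficient $2-\alpha$. Hence a global relation determines the Neumann data from the Dirichlet data whenever uniqueness holds for the Dirichlet problem, and in particular for every real $\alpha$. If $u_{n}\in L^{2}(\CC)$, it is given by the convergent series (\ref{series}).
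\end{remark}

The next theorem says when the global relation is also sufficient for a solution to exist.

\begin{theorem}\label{suff}
Let $\alpha\notin2\N^{*}$ and let $\Omega$ be a Lipschitz domain with $N$ holes. Let $X$ be the space of pairs $(u,u_{n})\in H^{1/2}(\CC)\times H^{-1/2}(\CC)$ that satisfy (\ref{GR}), and let $X_{0}\subset X$ consist of the Cauchy data of solutions in $H^{1}(\Omega)$.

{\rm (i)} If $N=0$, then $X_{0}=X$. If $N\geq1$, then $X/X_{0}$ is infinite dimensional.

{\rm (ii)} Let $\alpha=-2m$, $m\in\N$, so that $W$ is single-valued. Let $X_{1}\subset X$ be defined by imposing (\ref{GR}) also when $k$ or $-\bar k$ lies in a hole. Then $X_{0}\subset X_{1}$ and $\dim X_{1}/X_{0}=(2m+1)N$.

{\rm (iii)} In all cases, $X_{0}$ is the subspace of $X$ defined by the two additional global relations (\ref{extra}) for each hole.
\end{theorem}

We finally consider the disk $\DD_{a}$. Set $b=\sqrt{a^{2}-1}$ and $r=a-b\in(0,1)$. The map $\zeta\mapsto k=b(1+\zeta)/(1-\zeta)$ sends the annulus $r<|\zeta|<1/r$ onto the exterior of $\DD_{a}\cup\DD_{-a}$, and $\CC_{a}$ is parametrized by
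$$z(\theta)=b\,\frac{1+re^{i\theta}}{1-re^{i\theta}}.$$
From the Dirichlet data we form
\begin{align}
\psi(\zeta)&=\frac{b^{\beta}}{2\pi}\int_{\CC_{a}}\Big(\frac{q(z,k)}{b^{2}-k^{2}}\Big)^{\beta-1}(y+ik)u_{t}\,ds,\label{psi}\\
V(w)&=\frac{1}{2i\pi}\int_{|\zeta|=R}\Big(\frac{\psi(\zeta)}{\zeta-w}+\frac{\bar w\,\psi(1/\zeta)}{\zeta(\zeta-\bar w)}\Big)d\zeta,\qquad\max(1,|w|)<R<1/r,\label{V}
\end{align}
where the power is the principal one on $|\zeta|=1$. We then take the Abel transform
\begin{equation}\label{Y}
Y(\rho e^{i\theta})=\frac{\Gamma(1-\beta)}{\Gamma(p-\beta)}\,\rho^{\beta}\frac{d^{p}}{d\rho^{p}}\int_{0}^{\rho}(\rho-t)^{p-\beta-1}V(te^{i\theta})dt,\qquad p\in\N,\quad p>\Re\beta.
\end{equation}
We also need the following meromorphic functions of $\nu$,
\begin{equation}\label{F}
F_{\rho}(\nu)={}_{2}F_{1}\Big(\beta,1-\beta;\nu+1;\frac{\rho^{2}}{\rho^{2}-1}\Big),\qquad F=F_{r},\qquad G=r\partial_{r}F_{r},
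\end{equation}
and two kernels on $(0,1]$,
\begin{equation}\label{KA}
K(t)=\sum_{F(\nu_{*})=0}\Res_{\nu=\nu_{*}}\frac{t^{-\nu-1}}{F(\nu)},\qquad
A(t)=\sum_{F(\nu_{*})=0}\Res_{\nu=\nu_{*}}\frac{t^{-\nu-1}G(\nu)}{F(\nu)}.
\end{equation}
We will show that these series converge geometrically, and that $K$ and $A$ are integrable when $\alpha$ is real. For nonreal $\alpha$, finitely many terms may fail to be integrable at $0$. Their integrals are then finite parts, defined by the rule $\int_{0}^{1}t^{j-\nu-1}dt=1/(j-\nu)$ and its derivatives in $\nu$.

\begin{theorem}\label{Abel}
Let $\Omega=\DD_{a}$ and $\alpha\notin\Sigma$.

{\rm (i)} If $\alpha\notin2\N^{*}$ and $u_{t},u_{n}\in L^{1}(\CC_{a})$ satisfy (\ref{GR}), then, in $L^{1}$ and almost everywhere,
\begin{equation}\label{inv}
(x^{\beta+1}u_{n})(z(\theta))=\lim_{\rho\uparrow1/r}\Big(Y(\rho e^{i\theta})+\int_{0}^{1}K(t)Y(t\rho e^{i\theta})dt\Big).
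\end{equation}

{\rm (ii)} Let $u\in H^{1}(\DD_{a})$ solve (\ref{GASPT}), and let $h$ be the harmonic function in the unit disk with boundary values $(x^{\beta}u)(z(\theta))$. Then, in the sense of distributions,
\begin{equation}\label{DN}
\Big(\frac{x}{b}\,\partial_{n}(x^{\beta}u)\Big)(z(\theta))=\partial_{\rho}h(e^{i\theta})+\int_{0}^{1}A(t)h(te^{i\theta})dt.
\end{equation}
\end{theorem}

For example, $\alpha=-2$ gives $F(\nu)=(\nu+a/b)/(\nu+1)$, $K(t)=(1-a/b)t^{a/b-1}$ and $A(t)=b^{-2}t^{a/b-1}$. Our last result shows that such finite formulas exist only for even $\alpha$. The right-hand side of (\ref{DN}) is the convolution of $h(e^{i\theta})$ with a distribution $\Lambda(\theta)$, the kernel of the Dirichlet--Neumann map.

\begin{theorem}\label{closed}
Let $\Omega=\DD_{a}$ and $\alpha\notin\Sigma$. The following assertions are equivalent.

{\rm (a)} $\alpha\in2\Z$.

{\rm (b)} The sums in (\ref{KA}) are finite.

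{\rm (c)} The sequence $(1/F(j))_{j\in\N}$ satisfies a nontrivial linear recurrence with polynomial coefficients.

{\rm (d)} On some open subinterval of $(0,2\pi)$, $\Lambda$ satisfies a nontrivial linear homogeneous differential equation whose coefficients are polynomials in $e^{i\theta}$.
\end{theorem}

\begin{remark}
An Abel operator $\rho^{-c}D^{\gamma}\rho^{c+\gamma}$, with $D^{\gamma}$ a Riemann--Liouville derivative, multiplies $\rho^{j}$ by $\Gamma(j+c+\gamma+1)/\Gamma(j+c+1)$. Finite sums of products of such sequences satisfy recurrences as in (c). Hence, for $\alpha\notin2\Z$, the operator with kernel $K$ in (\ref{inv}) is not a finite combination of Abel operators. We do not claim a formula like (\ref{inv}) for noncircular domains, and we do not consider domains that touch the axis $x=0$.
\end{remark}

Section \ref{Lax} relates the form $W$ to a fundamental solution of (\ref{GASPT}). Theorems \ref{rep-gen} and \ref{rep-one} are proved in Section \ref{Rep}, and Theorems \ref{unique}, \ref{suff}, \ref{Abel} and \ref{closed} in Section \ref{Glob}.

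\section{Closed differential forms and the fundamental solution}\label{Lax}
Let $L=-\Div(x^{\alpha}\nabla)$. This operator is its own transpose, and
\begin{equation}\label{Liou}
L(x^{-\beta}U)=x^{\beta}(-\Delta U+\eta U),\qquad\eta=\beta(\beta-1)x^{-2}.
\end{equation}
So $u$ solves (\ref{GASPT}) exactly when $x^{\beta}u$ is an eigenfunction of the hyperbolic Laplacian $-x^{2}\Delta$ with eigenvalue $\beta(1-\beta)$. Standard eigenfunctions are the powers $P^{\kappa}$, $\kappa\in\{\beta,1-\beta\}$, of the Poisson kernel $P(z,k)=x/q(z,k)$. In particular, every local determination of
$$v(z,k)=x^{-\beta}P(z,k)^{1-\beta}=x^{1-\alpha}q(z,k)^{\beta-1}$$
solves (\ref{GASPT}). Direct differentiation gives $d((k-iy)q^{\beta-1})=ix^{\alpha}(v_{x}dy-v_{y}dx)$, so that
\begin{equation}\label{Green}
\widehat W=ix^{\alpha}(vu_{n}-uv_{n})ds.
\end{equation}
When $\Omega$ is Lipschitz, we associate with $(f,g)\in H^{1/2}(\CC)\times H^{-1/2}(\CC)$ the distribution
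\begin{equation}\label{T}
T(\varphi)=\int_{\CC}x^{\alpha}(g\varphi-f\varphi_{n})ds.
\end{equation}
By (\ref{Green}), the global relation for $(u,u_{n})=(f,g)$ reads $T(v(\cdot,k))=0$, $k\in i\R$. If $(f,g)$ are the Cauchy data of a solution $u\in H^{1}(\Omega)$, Green's formula gives $T=L(u1_{\Omega})$. In that case $T$ annihilates every solution defined near $\bar\Omega$.

Given a center $c\in\H$, we use the coordinates
$$w=\rho e^{i\theta}=\frac{z-c}{z+\bar c},\qquad\zeta=\frac{k-c}{k+\bar c},$$
in which
\begin{equation}\label{Moeb}
\frac{P(z,k)}{P(c,k)}=\frac{1-\rho^{2}}{(1-w/\zeta)(1-\bar w\zeta)},\qquad P(c,k)dk=-\frac{d\zeta}{2\zeta}.
\end{equation}
Raise the first identity to the power $\kappa$, with $|\zeta|=1$, and multiply the two binomial series. For $j\geq0$, the coefficient of $\zeta^{\pm j}$ is
$$\frac{(\kappa)_{j}}{j!}\rho^{j}e^{\mp ij\theta}(1-\rho^{2})^{\kappa}{}_{2}F_{1}(\kappa,\kappa+j;j+1;\rho^{2}).$$
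With the notation (\ref{F}), Pfaff's transformation then gives, for $\kappa\in\{\beta,1-\beta\}$ and $k\in i\R$,
\begin{equation}\label{expan}
x^{-\beta}P(z,k)^{\kappa}=P(c,k)^{\kappa}\sum_{j\in\Z}\frac{(\kappa)_{|j|}}{|j|!}e_{j}(z)\zeta^{j},\qquad
e_{j}(z)=x^{-\beta}\rho^{|j|}F_{\rho}(|j|)e^{-ij\theta}.
\end{equation}
The functions $e_{j}$ are the same for both values of $\kappa$. They solve (\ref{GASPT}) in $\H$, since for at least one of these values no factor $(\kappa)_{|j|}$ vanishes.

From now on, we take $\kappa=1-\beta$ if $\Re\beta<1$ and $\kappa=\beta$ otherwise, so that $\Re\kappa>0$. The Legendre function of the second kind is given by Heine's integral \cite[Chapter 3]{HTF},
$$Q_{\kappa-1}(\cosh\delta)=\int_{0}^{\infty}(\cosh\delta+\sinh\delta\cosh\tau)^{-\kappa}d\tau.$$
As a function of the hyperbolic distance $\delta$, it is a radial eigenfunction with singularity $-\log\delta$. Hence
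$$\EE(z,z')=\frac{(xx')^{-\beta}}{2\pi}Q_{\kappa-1}(\cosh\delta),\qquad\cosh\delta=1+\frac{|z-z'|^{2}}{2xx'},$$
is a symmetric fundamental solution of $L$. For a distribution $T$ with compact support in $\H$, the potential $\EE T$ is defined by transposition. It satisfies
\begin{equation}\label{inverse}
L\EE T=\EE LT=T,\qquad \EE T(z)=T(\EE(z,\cdot))\quad\text{for }z\notin\supp T.
\end{equation}
The following identity is essentially known, see \cite{BLZ}. We prove it in the form we need, where the path is arbitrary.

\begin{lemma}\label{kernel}
Let $\ell$ be a symmetric path to $z$, and let $z'\in\H\setminus\ell$. Then
\begin{equation}\label{ker1}
Q_{\kappa-1}(\cosh\delta)=\int_{\ell}P(z,k)^{1-\kappa}P(z',k)^{\kappa}dk.
\end{equation}
In particular, for $\Re\alpha<2$,
\begin{equation}\label{ker2}
\EE(z,z')=\frac1{2\pi}\int_{\ell}q(z,k)^{-\beta}v(z',k)dk.
\end{equation}
\end{lemma}
\begin{proof}
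Both sides of (\ref{ker1}) are real analytic in $z'$ on the connected set $\H\setminus\ell$. We may therefore assume that $|z'|>R$, where the disk $|k|<R$ contains $\ell$. In the right half of this disk, the integrand is $(z-k)^{\kappa-1}\phi(k)$ with $\phi$ holomorphic. It has the primitive
$$-(z-k)^{\kappa}\int_{0}^{1}t^{\kappa-1}\phi(z+t(k-z))dt,$$
which tends to $0$ as $k\to z$ along $\ell$. So the part of $\ell$ from $k_{0}$ to $z$ can be replaced by a straight segment. The same holds for the part from $-\bar z$ to $k_{0}$. By Cauchy's theorem in the strip $|\Re k|<x$, we may then take $\ell=(-\bar z,z)$.

Now apply (\ref{Moeb}) with center $z$, and let $w$ be the image of $z'$. The integral becomes
$$\frac12\int_{0}^{-\infty}(1-\rho^{2})^{\kappa}(1-w/\zeta)^{-\kappa}(1-\bar w\zeta)^{-\kappa}\frac{d\zeta}{\zeta},$$
with principal powers. The product of the powers is holomorphic off the ray $w\R_{+}$. It is $\OO(|\zeta|^{\Re\kappa})$ at $0$ and $\OO(|\zeta|^{-\Re\kappa})$ at infinity. We can thus rotate the path to the ray $\zeta=-e^{\tau}w/\rho$, $\tau\in\R$. Since $\cosh\delta=(1+\rho^{2})/(1-\rho^{2})$ and $\sinh\delta=2\rho/(1-\rho^{2})$, we obtain Heine's integral.
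\end{proof}

The condition on $\alpha$ in the next statement is the one under which Helgason's Poisson transform is injective, cf.\ \cite[Introduction, \S4]{H}.

\begin{proposition}\label{equiv}
Let $\alpha\notin2\N^{*}$, and let $T$ be a distribution with compact support in $\H$. Then $T(v(\cdot,k))=0$ for all $k\in i\R$ if and only if $\EE T$ vanishes in the unbounded component of $\H\setminus\supp T$.
\end{proposition}
\begin{proof}
If $\EE T$ vanishes in that component, it has compact support in $\H$. Then $T=L\EE T$ annihilates all solutions in $\H$.

Conversely, assume that $T(v(\cdot,k))=0$ on $i\R$. No factor $(1-\beta)_{|j|}$ is zero, so (\ref{expan}) with exponent $1-\beta$ gives $T(e_{j})=0$ for all $j$. Using (\ref{expan}) with exponent $\kappa$, we get $T(x^{-\beta}P(\cdot,k)^{\kappa})=0$ on $i\R$. For $z$ in the unbounded component, choose a symmetric path $\ell$ to $z$ that avoids $\supp T$. The last identity continues analytically along $\ell$, and (\ref{ker1}) yields $\EE T(z)=0$.
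\end{proof}

\section{Representation by spectral integrals}\label{Rep}
We now prove Theorems \ref{rep-gen} and \ref{rep-one}. For a solution $u\in H^{1}(\Omega)$, applying (\ref{inverse}) to $u1_{\Omega}$ gives
\begin{equation}\label{third}
u(z)=\int_{\CC}x'^{\alpha}\big(\EE(z,z')u_{n}(z')-u(z')\partial_{n'}\EE(z,z')\big)ds',\qquad z\in\Omega.
\end{equation}

\subsection{Case of data with finite energy}
\begin{proof}[Proof of Theorem \ref{rep-gen}]
The paths $\ell_{j}$ exist, since one can leave $\Omega$ through an arc of the outer curve where $\chi_{j}=0$. Insert $1=\chi_{1}+\chi_{2}$ in (\ref{third}). In the $j$-th term, replace $\EE$ by the integral (\ref{ker2}) along $\ell_{j}$. Since $\Re\beta<1$, this integral converges absolutely in the $C^{1}$ norm with respect to $z'$, on a neighborhood of $\supp\chi_{j}$. It therefore commutes with the pairing on $\CC$. In view of (\ref{Green}), we obtain (\ref{rep1}).
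\end{proof}

\subsection{Case of data that are smooth near one point}
\begin{proof}[Proof of Theorem \ref{rep-one}]
Consider the functions $e_{j}$ with center $c=z_{0}$. For $j\geq1$, the leading Taylor terms of $e_{-j}$ and $e_{j}$ at $z_{0}$ are nonzero multiples of $(z-z_{0})^{j}$ and $(\bar z-\bar z_{0})^{j}$. If $s$ is the arc length on $\CC$ counted from $z_{0}$, it follows that
$$(\partial_{t}e_{\pm j},\partial_{n}e_{\pm j})=C_{\pm j}\,s^{j-1}(1,\pm i)+\OO(s^{j}),\qquad C_{\pm j}\neq0.$$
By solving a block triangular system, we find a unique combination
\begin{equation}\label{u0}
u_{0}=\sum_{1\leq|j|\leq M}a_{j}e_{j}
\end{equation}
such that $(u-u_{0})_{t}$ and $(u-u_{0})_{n}$ are $\OO(|s|^{M})$. Replacing $u$ by $u-u(z_{0})-u_{0}$, we may assume that $u=\OO(|s|^{M+1})$ and $u_{n}=\OO(|s|^{M})$ on $\CC$.

Substitute (\ref{ker2}) in (\ref{third}) for $z'\neq z_{0}$, and split the data by a cutoff function around $z_{0}$. For the part supported away from $z_{0}$, the integrations commute as in the previous proof. For $k\in\ell$ and $z'\in\CC$ both near $z_{0}$, transversality shows that $|k-z'|$ is comparable with $|k-z_{0}|+|s|$. The argument of $q(z',k)$ is bounded, because $\ell$ is polygonal. Therefore
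$$|vu_{n}|+|uv_{n}|\leq C(|k-z_{0}|+|s|)^{\Re\beta-1+M}.$$
The exponent is larger than $-2$, so this bound is integrable on $\ell\times\CC$. The same argument applies for $k$ near $-\bar z_{0}$. By Fubini's theorem,
$$u(z)=\frac1{2i\pi}\int_{\ell}q(z,k)^{-\beta}\Big(\int_{\CC}\widehat W(z',k)\Big)dk.$$
For $k\in\ell$ between $-\bar z_{0}$ and $z_{0}$, the function $v(\cdot,k)$ extends to a solution near $\bar\Omega$, so the inner integral is zero. On the rest of $\ell$, the determination of $q(z',k)^{\beta-1}$ along $\CC$ can jump only at $z_{0}$, where $u$ vanishes. Hence $\int_{\CC}\widehat W=\int_{\CC}W$ there, and (\ref{rep2}) follows.
\end{proof}

\section{The Dirichlet--Neumann map for an arbitrary coefficient $\alpha$}\label{Glob}

\subsection{Case of a rectifiable Jordan curve}
We use two classical results. By Walsh's theorem \cite{Wa}, harmonic polynomials are uniformly dense in the continuous functions on a Jordan curve. By the theorem of F.\ and M.\ Riesz \cite[Chapter VI]{GM}, the harmonic measures $\omega_{z}$, $z\in\Omega$, of a rectifiable Jordan curve are absolutely continuous with respect to $ds$. We write $\GG$ for the Green function of $-\Delta$ in $\Omega$, and also for the associated operator from $L^{2}(\Omega)$ to $H_{0}^{1}(\Omega)$.

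\begin{proof}[Proof of Theorem \ref{unique}]
If $\alpha\in2\N^{*}$, then $W$ is a polynomial in $k$. The relation (\ref{GR}) amounts to finitely many linear conditions, and determines neither function. We assume from now on that $\alpha\notin2\N^{*}$.

(i) We must decide when
\begin{equation}\label{hom}
\int_{\CC}xq(z,k)^{\beta-1}g\,ds=0,\qquad k\in i\R,
\end{equation}
has a nonzero solution $g\in L^{1}(\CC)$. Let $\alpha\notin\Sigma$, let $g$ satisfy (\ref{hom}), and let $T$ be the measure $x^{\alpha}g\,ds$. By Proposition \ref{equiv}, $U=x^{\beta}\EE T$ vanishes outside $\bar\Omega$. It belongs to $L^{2}$, since the singularity of $\EE$ is logarithmic. By (\ref{Liou}),
$$-\Delta U=\mu,\qquad\mu=x^{\beta}g\,ds-\eta U\,dxdy.$$
As $U$ has compact support, it is the logarithmic potential of $\mu$, and $\mu$ annihilates the harmonic polynomials. By Walsh's theorem and the maximum principle, $\mu$ annihilates all functions continuous on $\bar\Omega$ and harmonic in $\Omega$. For $z\in\Omega$, we may thus replace the logarithmic kernel by $\GG(z,\cdot)$, which vanishes on $\CC$. This gives $U=-\GG(\eta U)$ in $\Omega$. Hence $x^{-\beta}U$ is a solution of (\ref{GASPT}) in $H^{1}_{0}(\Omega)$, and so it is zero. Since $\CC$ has zero area, $U=0$ almost everywhere, and $g=0$.

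Now let $\alpha\in\Sigma$. Take $U\in H_{0}^{1}(\Omega)$, $U\neq0$, with $U=-\GG(\eta U)$. By the Riesz theorem, the measure $\int_{\Omega}\eta U\,\omega_{z}\,dxdy$ can be written $x^{\beta}g\,ds$ with $g\in L^{1}(\CC)$. If $\varphi$ is smooth in $\H$, the harmonic extension of $\varphi|_{\CC}$ to $\Omega$ is $\varphi+\GG\Delta\varphi$. Therefore
$$\int_{\CC}\varphi x^{\beta}g\,ds=\int_{\Omega}\eta U(\varphi+\GG\Delta\varphi)=\int_{\Omega}U(\eta\varphi-\Delta\varphi).$$
The choice $\varphi=P(\cdot,k)^{1-\beta}$ gives (\ref{hom}). Moreover $g\neq0$. Otherwise we would have $L(x^{-\beta}U1_{\Omega})=0$, and then $U=0$ by (\ref{inverse}).

(ii) The homogeneous relation is now
\begin{equation}\label{hom2}
\int_{\CC}(k-iy)q(z,k)^{\beta-1}f\,ds=0,\qquad k\in i\R.
\end{equation}
Suppose first that $\alpha\neq0$. Then (\ref{hom2}) says that $\int_{\CC}q^{\beta}f\,ds$ is a constant $C$ on $i\R$. For $k=i/\varepsilon$, with $\varepsilon$ real and small, this integral equals $|\varepsilon|^{-\alpha}\phi(\varepsilon)$ with $\phi$ analytic at $0$. As $\alpha\notin2\N$, the function $|\varepsilon|^{\alpha}$ is not analytic at $0$, so $C=0$. Hence (\ref{hom2}) is equivalent to (\ref{hom}) for the coefficient $\alpha+2$ and $g=f/x$. By (i), uniqueness holds if and only if $\alpha+2\notin\Sigma$, that is, $-\alpha\notin\Sigma$.

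If $\alpha=0$, then (\ref{hom2}) says that $\int_{\CC}(z-k)^{-1}f\,ds$ and $\int_{\CC}(\bar z+k)^{-1}f\,ds$ agree on $i\R$. These functions are holomorphic for $\Re k\leq0$ and $\Re k\geq0$ respectively, and tend to $0$ at infinity. By Liouville's theorem, both vanish on $i\R$. Their sum is $2\int_{\CC}xq^{-1}f\,ds$, so $f=0$ by (i).
\end{proof}

Assertion (i) also gives a reconstruction. Let $\alpha\notin2\N^{*}\cup\Sigma$, and let $(k_{l})$ be a bounded sequence of distinct points of $i\R$. By analyticity in $k$, the functions $xq(\cdot,k_{l})^{\beta-1}$ span a dense subspace of $L^{2}(\CC)$. The Gram--Schmidt process yields an orthonormal basis of finite sums $\varphi_{j}=\sum_{l}\gamma_{jl}\,xq(\cdot,k_{l})^{\beta-1}$. If $u_{n}\in L^{2}(\CC)$ and (\ref{GR}) holds, then
\begin{equation}\label{series}
u_{n}=\sum_{j}\Big(\sum_{l}\gamma_{jl}\int_{\CC}q(z,k_{l})^{\beta-1}(y+ik_{l})u_{t}\,ds\Big)\bar{\varphi_{j}}\qquad\text{in }L^{2}(\CC).
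\end{equation}

\subsection{Case of a Lipschitz domain with holes}
Let $\Omega_{1},\ldots,\Omega_{N}$ be the holes, that is, the bounded components of $\C\setminus\bar\Omega$, and fix $z_{j}\in\Omega_{j}$. As in Vekua's theory \cite{Vek}, we complexify the fundamental solution and set
$$\EE^{*}(k_{1},k_{2};z)=\frac1{2\pi}\Big(\frac{x(k_{1}+k_{2})}{2}\Big)^{-\beta}Q_{\kappa-1}\Big(1+\frac{(z-k_{1})(\bar z-k_{2})}{x(k_{1}+k_{2})}\Big).$$
For $z$ near $\bar\Omega$, this function is holomorphic in $(k_{1},k_{2})$ near $(z_{j},\bar z_{j})$, and it equals $\EE(k_{1},z)$ when $k_{2}=\bar k_{1}$. By analytic continuation, it solves (\ref{GASPT}) in $z$. With $T$ as in (\ref{T}), the additional global relations are
\begin{equation}\label{extra}
T\big(\EE^{*}(z_{j}+k,\bar z_{j};\cdot)\big)=0,\qquad T\big(\EE^{*}(z_{j},\bar z_{j}+k;\cdot)\big)=0,\qquad k\text{ near }0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{suff}]
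We first show that $(f,g)\in X_{0}$ if and only if $\EE T=0$ outside $\bar\Omega$. Necessity follows from (\ref{inverse}). For the converse, take $f_{1}\in H^{1}(\Omega)$ with trace $f$, and extend it by zero. The distribution $L(\EE T-f_{1})$ is
$$\varphi\mapsto\int_{\CC}x^{\alpha}g\varphi\,ds-\int_{\Omega}x^{\alpha}\nabla f_{1}\cdot\nabla\varphi,$$
which belongs to $H^{-1}$. By interior regularity, $\EE T-f_{1}\in H^{1}_{loc}(\H)$. It vanishes outside $\bar\Omega$, so its trace on $\CC$ is zero. Thus $\EE T=u1_{\Omega}$, where $u\in H^{1}(\Omega)$ is a solution with trace $f$. The identity $T=L(u1_{\Omega})$ then gives $g=u_{n}$.

Together with Proposition \ref{equiv}, this shows that $X_{0}$ is the kernel of the map
$$\mathcal R:(f,g)\in X\longmapsto(\EE T|_{\Omega_{1}},\ldots,\EE T|_{\Omega_{N}}).$$
Let $p_{1},\ldots,p_{N}$ be any solutions in $\H$. Take $(f,g)=-(p_{j},\partial_{n}p_{j})$ on $\partial\Omega_{j}$, and $(f,g)=0$ on the outer curve. Then $T=L(\sum p_{j}1_{\Omega_{j}})$. Hence $(f,g)\in X$ and $\mathcal R(f,g)=(p_{1},\ldots,p_{N})$. This proves (i).

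Let $\alpha=-2m$. The integrand $(z-k)^{m}(\bar z+k)^{m}v(z',k)$ in (\ref{ker2}) is rational in $k$. We differentiate $m+1$ times, taking the moving endpoints into account, and apply $T$. For $z\in\Omega_{j}$, we find
$$\partial_{z}^{m+1}\EE T(z)=\frac{m!(2x)^{m}}{2\pi}T(v(\cdot,z)),\qquad
\partial_{\bar z}^{m+1}\EE T(z)=\frac{m!(2x)^{m}}{2\pi}T(v(\cdot,-\bar z)).$$
Hence $X_{1}=\mathcal R^{-1}(\Pi^{N})$, where $\Pi$ is the space of solutions of the form $\sum_{0\leq j,l\leq m}a_{j,l}z^{j}\bar z^{l}$. By the previous paragraph, $X_{1}/X_{0}$ is isomorphic to $\Pi^{N}$. In complex variables, (\ref{GASPT}) reads
\begin{equation}\label{complex}
(z+\bar z)u_{z\bar z}+\beta(u_{z}+u_{\bar z})=0.
\end{equation}
For the above polynomials, this is equivalent to
$$(l+1)(j-m)a_{j,l+1}+(j+1)(l-m)a_{j+1,l}=0,\qquad0\leq j,l\leq m-1.$$
These equations leave one free coefficient in each total degree $0,\ldots,2m$. So $\dim\Pi=2m+1$, which proves (ii).

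Finally, (\ref{extra}) says that $\partial_{z}^{l}\EE T$ and $\partial_{\bar z}^{l}\EE T$ vanish at $z_{j}$ for all $l\geq0$. By (\ref{complex}) and induction on the order, all derivatives of $\EE T$ then vanish at $z_{j}$. Since $\EE T$ is real analytic in $\Omega_{j}$, the relations (\ref{extra}) are equivalent to $\EE T|_{\Omega_{j}}=0$. This proves (iii).
\end{proof}

\subsection{Case of the disk}
We use the coordinates of Section \ref{Lax} with center $c=b$. The disk $\DD_{a}$ becomes $|w|<r$. Since $|dz/dw|=2x/(1-\rho^{2})$ and $2r/(1-r^{2})=1/b$, we have on $\CC_{a}$
\begin{equation}\label{ds}
ds=(x/b)d\theta,\qquad\rho\partial_{\rho}=(x/b)\partial_{n}.
\end{equation}
The properties of $F$ that we need are collected in Lemma \ref{zeros}, which comes after the next proof. Inverting a hypergeometric multiplier by means of its zeros in the index is an idea used by Byczkowski and Ma{\l}ecki \cite{BM} for Poisson kernels of hyperbolic balls.

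\begin{proof}[Proof of Theorem \ref{Abel}]
(i) Let $g(\theta)=(x^{\beta+1}u_{n})(z(\theta))$, with Fourier coefficients $\hat g_{j}$. By (\ref{GR}), we may replace $(y+ik)u_{t}$ by $xu_{n}$ in (\ref{psi}). Using $P(b,k)=b/(b^{2}-k^{2})$ together with (\ref{Moeb}), (\ref{expan}) and (\ref{ds}), we get
$$\psi(\zeta)=\frac1{2\pi}\int_{0}^{2\pi}\Big(\frac{1-r^{2}}{(1-re^{i\theta}/\zeta)(1-re^{-i\theta}\zeta)}\Big)^{1-\beta}g(\theta)d\theta
=\sum_{j\in\Z}\frac{(1-\beta)_{|j|}}{|j|!}r^{|j|}F(|j|)\hat g_{j}\zeta^{j}.$$
In particular, $\psi$ is holomorphic for $r<|\zeta|<1/r$. The transform (\ref{V}) replaces $\zeta^{j}$ by $\rho^{|j|}e^{ij\theta}$. The transform (\ref{Y}) multiplies $\rho^{|j|}$ by $|j|!/(1-\beta)_{|j|}$, by Euler's beta integral. Hence
$$Y(\rho e^{i\theta})=\sum_{j\in\Z}F(|j|)\hat g_{j}(r\rho)^{|j|}e^{ij\theta},\qquad\rho<1/r.$$
We may integrate this series against $K$ term by term, since $t^{|j|}K(t)$ is bounded for large $|j|$. By (\ref{moments}), the expression under the limit in (\ref{inv}) equals $\sum\hat g_{j}(r\rho)^{|j|}e^{ij\theta}$. This is the Poisson integral of $g$, which tends to $g$ in $L^{1}$ and almost everywhere.

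(ii) Let $U=x^{\beta}u$. By (\ref{ds}), the identity $T(e_{j})=0$ says that, on $\rho=r$, the $j$-th Fourier coefficient of $\rho\partial_{\rho}U$ is that of $U$ multiplied by $\lambda(|j|)$, where
$$\lambda(\nu)=\nu+G(\nu)/F(\nu).$$
Formula (\ref{DN}) now follows from (\ref{moments}).
\end{proof}

For the remaining proofs, we note that the hypergeometric equation for $F_{\rho}(\nu)$ can be written
\begin{equation}\label{ODE}
Z''=\Big(\nu^{2}+\frac{\beta(\beta-1)}{\sinh^{2}\tau}\Big)Z,\qquad Z(\tau)=\rho^{\nu}F_{\rho}(\nu),\quad\rho=e^{-\tau}.
\end{equation}
For $\nu\notin-\N^{*}$, we have $e^{\nu\tau}Z\to1$ and $e^{\nu\tau}Z'\to-\nu$ as $\tau\to\infty$. We set $\tau_{0}=-\log r$.

\begin{lemma}\label{zeros}
Let $\alpha\notin\Sigma$.

{\rm (i)} $F$ has no zero in $\N$. Moreover, $F\to1$ and $G\to0$ as $\nu\to\infty$ in the set $\mathcal S=\{\nu:|\nu+l|\geq1/2\text{ for all }l\in\N^{*}\}$.

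{\rm (ii)} If $\alpha\in2\Z$, then $F$ and $G$ are rational. Otherwise the zeros of $F$, with finitely many exceptions, are simple and form a sequence $(\nu_{l})_{l\geq l_{0}}$ such that
\begin{equation}\label{asym}
\nu_{l}+l\sim\frac{\sin\pi\beta}{\pi}\,r^{2l},\qquad l\to\infty.
\end{equation}
The corresponding terms in (\ref{KA}) are $\OO(r^{l})$, uniformly on $(0,1]$.

{\rm (iii)} For $j\in\N$,
\begin{equation}\label{moments}
\frac1{F(j)}=1+\int_{0}^{1}K(t)t^{j}dt,\qquad\frac{G(j)}{F(j)}=\int_{0}^{1}A(t)t^{j}dt.
\end{equation}

{\rm (iv)} If $\alpha$ is real, all zeros of $F$ satisfy $\Re\nu<0$. Consequently, $K$ and $A$ are integrable.
\end{lemma}
\begin{proof}
(i) If $F(j)=0$ with $j\in\N$, the solution $e_{j}$ vanishes on $\CC_{a}$, so $\alpha\in\Sigma$. Next, let
$$\xi=r^{2}/(1-r^{2}),\qquad\Phi(t)={}_{2}F_{1}(\beta,1-\beta;1;\xi(t-1))=\sum_{l\geq0}\Phi_{l}t^{l}.$$
The function $\Phi$ is holomorphic for $|t|<1+1/\xi=r^{-2}$, and $\Phi(1)=1$. For $\Re\nu>0$, we have $F(\nu)=\nu\int_{0}^{1}t^{\nu-1}\Phi(t)dt$. This follows by termwise integration for small $\xi$, and by analyticity for all $\xi>0$. The function $r\partial_{r}\Phi$ is holomorphic in the same disk and vanishes at $t=1$. Integrating both Taylor series, we obtain
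\begin{equation}\label{ML}
F(\nu)=1-\sum_{l\geq1}\frac{c_{l}}{\nu+l},\qquad G(\nu)=-\sum_{l\geq1}\frac{d_{l}}{\nu+l},
\end{equation}
where $c_{l}=l\Phi_{l}$ and $|c_{l}|+|d_{l}|=\OO(r^{l})$. The limits in $\mathcal S$ follow by dominated convergence.

(ii) Differentiating $\Phi$ and applying Euler's transformation gives
\begin{equation}\label{cl}
c_{l}=\frac{(\beta)_{l}(1-\beta)_{l}}{l!\,(l-1)!}\,\xi^{l}\,{}_{2}F_{1}(\beta+l,1-\beta+l;l+1;-\xi)=\frac{(\beta)_{l}(1-\beta)_{l}}{l!\,(l-1)!}\,r^{2l}F(l).
\end{equation}
If $\beta\in\Z$, then $\Phi$ is a polynomial and the sums (\ref{ML}) are finite. Otherwise, $c_{l}\sim\pi^{-1}\sin(\pi\beta)r^{2l}$. In the disk $|\nu+l|\leq1/2$, we write
$$(\nu+l)F(\nu)=(\nu+l)(1+\varepsilon_{l}(\nu))-c_{l},\qquad(\nu+l)G(\nu)=(\nu+l)\tilde\varepsilon_{l}(\nu)-d_{l}.$$
By (\ref{ML}), the functions $\varepsilon_{l}$ and $\tilde\varepsilon_{l}$ are holomorphic there and tend uniformly to $0$ as $l\to\infty$. For large $l$, Rouch\'e's theorem gives exactly one zero $\nu_{l}$ of $F$ in this disk. It satisfies $\nu_{l}+l\sim c_{l}$, which is (\ref{asym}). By (i), there are only finitely many other zeros. The derivative of $(\nu+l)F(\nu)$ at $\nu_{l}$ tends to $1$, so the residues of $1/F$ and $G/F$ at $\nu_{l}$ are $\OO(|c_{l}|+|d_{l}|)$. Finally, $|t^{-\nu_{l}-1}|\leq1$ for large $l$.

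(iii) By (\ref{cl}) and (i), $c_{l}=0$ only if $\Phi$ is a polynomial of degree less than $l$, and then $d_{l}=0$ as well. So all poles of $G/F$ are zeros of $F$. Let $B$ be $1/F-1$ or $G/F$. Integrate $B(\nu)/(\nu-j)$ over the circles $|\nu|=l+1/2$, which lie in $\mathcal S$. The integrals tend to $0$, whence
$$B(j)=\sum_{F(\nu_{*})=0}\Res_{\nu=\nu_{*}}\frac{B(\nu)}{j-\nu}.$$
This is the result of integrating (\ref{KA}) against $t^{j}$ term by term, which (ii) allows.

(iv) Let $\alpha$ be real. By (\ref{expan}), $F(0)$ is the mean of a positive function, so $F(0)>0$. Suppose $F(\nu)=0$ with $\nu\neq0$ and $\Re\nu\geq0$. Then $Z(\tau_{0})=0$ in (\ref{ODE}). If $\Re\nu=0$, the function $\Im(Z'\bar Z)$ is constant. It vanishes at $\tau_{0}$ and tends to $-\Im\nu\neq0$, a contradiction. If $\Re\nu>0$, an integration by parts gives
$$\int_{\tau_{0}}^{\infty}\Big(|Z'|^{2}+\frac{\beta(\beta-1)}{\sinh^{2}\tau}|Z|^{2}\Big)d\tau=-\nu^{2}\int_{\tau_{0}}^{\infty}|Z|^{2}d\tau.$$
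The left-hand side is nonnegative by Hardy's inequality, since $\beta(\beta-1)\geq-1/4$ and $\sinh\tau\geq\tau-\tau_{0}$. Hence $\nu^{2}\leq0$, which contradicts $\Re\nu>0$.
\end{proof}

The last proof extends a recurrence from the integers to the complex plane and examines the singularities. This is a known device in the study of holonomic sequences, see \cite{BGKL}.

\begin{proof}[Proof of Theorem \ref{closed}]
With respect to $d\theta/2\pi$, we have $\Lambda=\sum_{j\in\Z}\lambda(|j|)e^{ij\theta}$. Set $D=-i\partial_{\theta}$. The equivalence of (a) and (b) is contained in Lemma \ref{zeros}.

Assume (a). Then $F$ is rational, which gives (c). Also $\lambda=p_{1}/p_{2}$ with polynomials $p_{1}$ and $p_{2}$. The Fourier coefficients of $p_{2}(D)p_{2}(-D)\Lambda$ are polynomial in $|j|$. On $(0,2\pi)$, this distribution is therefore a rational function of $e^{i\theta}$, and (d) follows.

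We next show that (d) implies a recurrence for $\lambda(j)$. By (\ref{moments}),
$$\Lambda(\theta)=-\frac1{1-\cos\theta}+\int_{0}^{1}A(t)\frac{1-t^{2}}{1-2t\cos\theta+t^{2}}dt,\qquad0<\theta<2\pi.$$
This function is real analytic, so the equation in (d) holds on all of $(0,2\pi)$. After multiplication by a high power of $e^{i\theta}-1$, it holds on the whole circle in the sense of distributions. After a further multiplication by a power of $e^{-i\theta}$, it takes the form $\sum_{l=0}^{m}\pi_{l}(D)(e^{-il\theta}\Lambda)=0$, where the $\pi_{l}$ are polynomials and $\pi_{0}\neq0$. Taking Fourier coefficients, we obtain
\begin{equation}\label{rec}
\sum_{l=0}^{m}\pi_{l}(\nu)B(\nu+l)=0
\end{equation}
for $B=\lambda$ and all large integers $\nu$. Similarly, (c) gives a relation (\ref{rec}) with $B=1/F$ and $\pi_{0}\neq0$.

It remains to rule out (\ref{rec}) when $\alpha\notin2\Z$. By Lemma \ref{zeros}, its left-hand side is holomorphic and of polynomial growth in a right half-plane. Divided by a power of $\nu$, it becomes a bounded function whose zeros violate the Blaschke condition. So (\ref{rec}) is an identity between meromorphic functions on $\C$. If a class modulo $\Z$ contains a pole of $B$, it contains a rightmost one, and by (\ref{rec}) this pole is a zero of $\pi_{0}$. The poles of $B$ thus lie in finitely many classes modulo $\Z$.

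On the other hand, (\ref{asym}) shows that $\nu_{l}+l$ is nonzero and tends to $0$. Hence the $\nu_{l}$ lie in infinitely many classes. They are poles of $1/F$. They are also poles of $\lambda$: if $F(\nu_{l})=G(\nu_{l})=0$, the nonzero solution $Z$ of (\ref{ODE}) would satisfy $Z(\tau_{0})=Z'(\tau_{0})=0$. This contradiction shows that each of (c) and (d) implies (a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} A.C.L. Ashton, The spectral Dirichlet--Neumann map for Laplace's equation in a convex polygon, arXiv:1209.1584.
\bibitem{BGKL} J.P. Bell, S. Gerhold, M. Klazar, F. Luca, Non-holonomicity of sequences defined via elementary functions, Ann. Comb. 12 (2008), 1--16.
\bibitem{BLZ} R. Bruggeman, J. Lewis, D. Zagier, Function theory related to the group ${\rm PSL}_{2}(\R)$, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, 2013.
\bibitem{BM} T. Byczkowski, J. Ma{\l}ecki, Poisson kernel and Green function of the ball in real hyperbolic spaces, arXiv:math/0512294.
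\bibitem{CR} S. Chaabi, S. Rigat, Decomposition theorem and Riesz basis for axisymmetric potentials in the right half-plane, arXiv:1402.0473.
\bibitem{CRW} S. Chaabi, S. Rigat, F. Wielonsky, A boundary value problem for conjugate conductivity equations, arXiv:1504.07745.
\bibitem{HTF} A. Erd\'elyi et al., Higher Transcendental Functions, Vol. I, McGraw-Hill, 1953.
\bibitem{F} A.S. Fokas, A Unified Approach to Boundary Value Problems, SIAM, 2008.
\bibitem{GM} J.B. Garnett, D.E. Marshall, Harmonic Measure, Cambridge University Press, 2005.
\bibitem{GP} S.V. Gryshchuk, S.A. Plaksa, Integral representations of generalized axially symmetric potentials in a simply connected domain, Ukr. Mat. Zh. 61 (2009), 160--177.
\bibitem{H} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.
\bibitem{HLLL} J.J. Hulse, L. Lanzani, S.G. Llewellyn Smith, E. Luca, The unified transform method: beyond circular or convex domains, arXiv:2410.09744.
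\bibitem{LF} J. Lenells, A.S. Fokas, Boundary value problems for the stationary axisymmetric Einstein equations: a rotating disk, arXiv:0911.1898.
\bibitem{Vek} I.N. Vekua, New Methods for Solving Elliptic Equations, North-Holland, 1967.
\bibitem{Wa} J.L. Walsh, The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions, Bull. Amer. Math. Soc. 35 (1929), 499--544.
\bibitem{Wein} A. Weinstein, Generalized axially symmetric potential theory, Bull. Amer. Math. Soc. 59 (1953), 20--38.
\end{thebibliography}
\end{document}
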